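\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dev}{dev}

\title{Sharp stability in the Liouville theorem for Grushin-type metrics\thanks{MSC: 30C65, 53C17, 53C18. Keywords: Liouville theorem, stability, quasiregular maps, Grushin space, Weyl tensor.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
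We prove a sharp quantitative form of Morbidelli's Liouville theorem for the Grushin space $\R^p\times\R^q$. If $p\ge3$, a map with distortion at most $1+\e$ on a John domain, injective or not, lies within $C\Lambda^2\e$ of a composition of isometries, dilations and inversions. Here $\Lambda$ measures the relative distance of the domain from the singular set. The estimate holds for $\e\lesssim\Lambda^{-2}$, except when $p=q+2$, where the correct range is $\e\lesssim\Lambda^{-4}$. For $p=1,2$ and $p+q\ge3$ the Liouville theorem fails away from the singular set. We prove that it holds, and is stable with optimal order, on domains which meet this set.
\end{abstract}

\section{Introduction}

The aim of this paper is to find the exact order of stability in the Liouville theorem for Grushin spaces, and to extend that theorem to all Grushin spaces of dimension at least three.

Fix $\alpha>0$ and $p,q\ge1$, and write $a=\alpha+1$ and $n=p+q$. Let $d$ be the control distance generated in $\M=\R^p\times\R^q$ by the vector fields
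\begin{equation}\label{fields}
X_i=\partial_{x_i},\qquad Y_j=a|x|^\alpha\partial_{y_j},\qquad i=1,\dots,p,\quad j=1,\dots,q,
\end{equation}
see \cite{FL}. It is Riemannian outside the singular set $Z=\{x=0\}$. The elementary conformal maps of $(\M,d)$ are the isometries, the dilations and the inversion
\[
(x,y)\mapsto(Ax,By+b),\qquad \delta_t(x,y)=(tx,t^ay),\qquad z\mapsto\delta_{\|z\|^{-2}}z .
\]
Here $A\in O(p)$, $B\in O(q)$, $b\in\R^q$, $t>0$ and $\|(x,y)\|=(|x|^{2a}+|y|^2)^{1/(2a)}$. We denote by $\G$ the group which they generate, acting on $\M\cup\{\infty\}$.

Morbidelli \cite{Mo} considered homeomorphisms $f$ between domains of $\M$ such that $d(f(z'),f(z))/d(z',z)$ has a finite positive limit as $z'\to z$, at every point $z$. He proved that for $p\ge3$ every such map is the restriction of an element of $\G$, and he observed that this is false for $p=2$. We ask how far from $\G$ a map can be if it is only nearly conformal.

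A homeomorphism $f$ between domains of $\M$ is \emph{$K$-quasiconformal} if
\begin{equation}\label{qc}
\limsup_{t\to0}\frac{\sup\{d(f(z'),f(z)):d(z',z)\le t\}}{\inf\{d(f(z'),f(z)):d(z',z)\ge t\}}\le K\qquad\text{for every }z .
\end{equation}
The maps of \cite{Mo} satisfy \eqref{qc} with $K=1$. We mostly work in a larger class. Let
\[
\Psi(x,y)=(|x|^\alpha x,\,y).
\]
Write $D_hf$ for the matrix of the differential of $f$ in the frame \eqref{fields}, and $H(A)$ for the ratio of the largest to the smallest singular value of a matrix $A$. We call $f:\Omega\to\M$ \emph{$K$-quasiregular} if $\Psi\circ f\circ\Psi^{-1}$ is a nonconstant quasiregular map in the Euclidean sense, of either orientation, and $H(D_hf)\le K$ almost everywhere. Such a map need not be injective. Every $K$-quasiconformal map is $K$-quasiregular, see Subsection \ref{s:metric}.

We call $\Omega\subset\M$ a $J$-John domain if $\Psi(\Omega)$ is one in $\R^n$. This class contains all John domains of the distance $d$, and in particular all control balls, see Subsection \ref{s:john}. Finally, put
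\[
\Lambda=\Lambda(\Omega)=1+\frac{d(\Omega,Z)}{\diam_d\Omega}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $p\ge3$, $q\ge1$, $J\ge1$ and $1\le s<\infty$. Put
\[
\nu=2\quad\text{if }p\ne q+2,\qquad\qquad \nu=4\quad\text{if }p=q+2 .
\]
There are $\e_0,C>0$, depending only on $p,q,\alpha,J,s$, with the following property. Let $\Omega\subset\M$ be a $J$-John domain and let $f:\Omega\to\M$ be $(1+\e)$-quasiregular, where $0\le\e\le\e_0\Lambda^{-\nu}$. Then there is $\varphi\in\G$ such that $F=\varphi^{-1}\circ f$ satisfies
\begin{gather}
\sup_\Omega|\Psi\circ F-\Psi|\le C\Lambda^2\e\,\diam\Psi(\Omega),\label{unif}\\
\Big(\frac1{|\Omega|}\int_\Omega|D_hF-I|^s\,dx\,dy\Big)^{1/s}\le C\Lambda^2\e,\label{sob}\\
\sup_{z\in\Omega}d(F(z),z)\le C(\Lambda^2\e)^{1/(\alpha+1)}\diam_d\Omega .\label{control}
\end{gather}
\end{theorem}

For $p\le2$ the Riemannian part of $\M$ is conformally flat. We show that the singular set restores rigidity.

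\begin{theorem}\label{low}
Let $p\le2$, $p+q\ge3$ and $J\ge1$. There are $\e_0,C>0$, depending only on $p,q,\alpha,J$, with the following property. Let $\Omega$ be a $J$-John domain with center on $Z$, and let $f:\Omega\to\M$ be $(1+\e)$-quasiconformal, where $0\le\e\le\e_0$. Then \eqref{unif} and \eqref{control} hold, with $\Lambda=1$, for some $\varphi\in\G$.

If $p=2$, it suffices that $f$ be $(1+\e)$-quasiregular and injective. If $p=2$ and $\alpha\notin\N$, it suffices that $f$ be $(1+\e)$-quasiregular.
\end{theorem}

The case $\e=0$ of the two theorems contains the theorem of \cite{Mo} and extends it to every $p$.

\begin{corollary}\label{liouville}
Let $p+q\ge3$ and let $f$ be $1$-quasiconformal on a connected open set $\Omega\subset\M$. If $p\le2$, assume that $\Omega$ or $f(\Omega)$ meets $Z$. Then $f$ is the restriction of an element of $\G$. If $p\ge3$, or if $p=2$ and $\alpha\notin\N$, the same holds for $1$-quasiregular maps.
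\end{corollary}

Our constants are obtained by compactness and are not explicit. The exponents, however, are optimal. In Section \ref{s:ex} we show that the order $\Lambda^2\e$ in \eqref{unif} is attained, that $\nu=4$ cannot be lowered when $p=q+2$, and that the exponent $1/(\alpha+1)$ in \eqref{control} cannot be raised. We also show that the hypotheses of Theorem \ref{low} are needed, and that \eqref{sob} cannot be added to its conclusion.

Let us describe the proof. As in \cite{Mo}, rigidity for $p\ge3$ comes from the Weyl tensor. A quasiregular map is too rough to pull back curvature, so we use the linearized Weyl operator, which acts on distributions. After the domain is rescaled to unit size, the Weyl tensor has size $\Lambda^{-2}$, and this explains the factor $\Lambda^2$. When $p=q+2$, the Weyl tensor has an extra symmetry, which exchanges the two halves of the invariant cones of \cite{Mo}. No conformal map realizes this exchange, but a map with distortion $1+O(\Lambda^{-4})$ does. We pass from small domains to general ones by composing elements of $\G$ along chains of balls.

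In $\R^n$, stability of order $\e$ on John domains is a theorem of Reshetnyak \cite{Re}, recently revisited by Zhang \cite{Zh}. We use both this theorem and the chain argument of its proof. For stability in the Heisenberg group see Dairbekov \cite{Da} and Isangulova \cite{Is}. The Grushin inversion was studied by Monti and Morbidelli \cite{MM}, and for the underlying hyperbolic symmetry see also Beckner \cite{Be}. Conformal Killing fields for $p=1$ were studied by Payne \cite{Pa}. Conformal and quasiconformal maps of the Grushin plane, $p=q=1$, are treated by Ackermann \cite{Ac}, by Gartland, Jung and Romney \cite{GJR}, and by Walicki \cite{Wa}. The use of $\Psi$ as a quasisymmetric parametrization goes back to Meyerson \cite{Me}, see also Wu \cite{Wu}. We know of no earlier stability result for the Liouville theorem in Grushin spaces.

The paper is organized as follows. Section \ref{s:prel} collects preliminary facts. Theorem \ref{main} is proved in Section \ref{s:main}, and Theorem \ref{low} and Corollary \ref{liouville} in Section \ref{s:low}. Section \ref{s:ex} contains the examples. A Euclidean lemma is proved in the appendix.

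\medskip\noindent\textbf{Notation.} $B(z,\rho)$ is a Euclidean ball, and $tB$ is the ball concentric with $B$ with $t$ times its radius. Matrices carry the operator norm. Positive constants $c,C$ may change from line to line, and $A\simeq B$ means $cA\le B\le CA$. The Lie algebra of the M\"obius group, a space of polynomial vector fields of degree at most two, is denoted by $\mathfrak m$. By H\"older's inequality we may and do assume that $s>n$.

\section{Preliminary facts on Grushin geometry and quasiregular maps}\label{s:prel}

\subsection{The Grushin metric}\label{s:metric}

From now on we use the coordinates $z=(\xi,y)=\Psi(x,y)$, and Euclidean notions refer to them. Write $\xi=r\theta$, with $r=|\xi|=\dist(z,Z)$, and put $o=(e_1,0)$ and $\beta=\alpha/a$. The frame \eqref{fields} is orthonormal for the metric $a^{-2}r^{-2\beta}g$, where
\begin{equation}\label{g}
g=dr^2+|dy|^2+a^2r^2|d\theta|^2,\qquad |dz|^2\le g\le a^2|dz|^2 .
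\end{equation}
The components of the frame form the matrix $Q=r^\beta\,\mathrm{diag}(I_p+\alpha\theta\theta^T,aI_q)$, so that
\begin{equation}\label{Dh}
D_hf=(Q\circ f)^{-1}\,Df\;Q .
\end{equation}
The dilations become $z\mapsto t^az$ and the inversion becomes $z\mapsto z/|z|^2$. Hence $\G$ is the group of all M\"obius maps which preserve $\wh Z=Z\cup\{\infty\}$.

The ball-box estimate for the control distance (see \cite{FL,Wu}) reads
\begin{equation}\label{ballbox}
d(z,z')\simeq\omega_z(|z-z'|),\qquad\text{where }\omega_z(t)=t\,(r(z)+t)^{-\beta}.
\end{equation}
The function $\omega_z$ is increasing, and $\omega_z(\lambda t)\le\lambda^{1/a}\omega_z(t)$ for $\lambda\le1$. It follows that \eqref{unif} implies \eqref{control}, and that
\begin{equation}\label{qs}
d(z,z')\le A\,d(z,z'')\quad\Longrightarrow\quad|z-z'|\le C_A|z-z''|.
\end{equation}
Since $d(z,Z)=r^{1/a}$, we also get $\Lambda\simeq1+\dist(\Omega,Z)/\diam\Omega$.

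Suppose that $f$ satisfies \eqref{qc}. By \eqref{qs}, small control balls about any point, and their images, lie between concentric Euclidean balls with a uniformly bounded ratio of radii. A homeomorphism with this property is quasiconformal in the Euclidean sense \cite[Theorem 1.2]{Nt}. Thus at almost every $z$ the map $f$ has an invertible differential and $z,f(z)\notin Z$. At such a point the left side of \eqref{qc} equals $H(D_hf)$. Hence $f$ is $K$-quasiregular.

\begin{lemma}\label{horizontal}
Let $B$ be a ball of radius $\rho$ on which $r\le A\rho$. If $T\in\G$ and $|DT-I|+\rho|D^2T|\le\eta$ on $B$, with $\eta$ small depending on $A$, then $|D_hT-I|\le C_A\eta$ on $B\setminus Z$.
\end{lemma}

\begin{proof}
We have $\xi\circ T=|DT|\,P\xi$ for a constant matrix $P\in O(p)$. Indeed, this holds for the generators of $\G$ and is preserved by composition. Differentiating in $\xi$ gives $|P-I|\le C\eta$. Therefore $|\xi\circ T-\xi|\le C\eta r$, and the claim follows from \eqref{Dh}.
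\end{proof}

\subsection{John domains}\label{s:john}

A bounded domain $U\subset\R^n$ is \emph{$J$-John with center $z_*$} if each $z\in U$ is joined to $z_*$ by a curve $\gamma_z$ in $U$, parametrized by arclength from $z$, such that
\begin{equation}\label{john}
\dist(\gamma_z(t),\partial U)\ge t/J .
\end{equation}
Put $\ell=J\dist(z_*,\partial U)$. We extend $\gamma_z$ to $[0,\ell]$ by the constant value $z_*$, and \eqref{john} remains true. We call $U$ \emph{normalized} if $z_*=0$ and $\ell=1$. In that case $B(0,1/J)\subset U\subset B(0,1)$.

Up to a change of $J$, one obtains the same domains if the length $t$ in \eqref{john} is replaced by $\diam\gamma_z[0,t]$, see \cite{MS}. So, by \eqref{qs}, a John domain for $d$ is a Euclidean John domain, with the same center and a controlled constant.

\begin{lemma}\label{remove}
Let $p\ge2$ and let $\Omega$ be $J$-John. Then $\Omega_0=\Omega\setminus Z$ is $J_1$-John, with $J_1=100J$. Curves to the center of $\Omega_0$ satisfying \eqref{john} for $\Omega_0$ exist also from the points of $\Omega\cap Z$.
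\end{lemma}

\begin{proof}
Let $z\in\Omega$, $t_i=\ell(1-\frac1{10J})^i$ and $\rho_i=t_i/(10J)$. Choose $z_i$ with $|z_i-\gamma_z(t_i)|\le\rho_i$ and $r(z_i)\ge\rho_i$, taking the same $z_0$ for all $z$. Then $|z_i-z_{i+1}|\le3\rho_i$. Replace the part of the segment $[z_i,z_{i+1}]$ which lies in $\{r<\rho_i/2\}$ by a shortest arc on the cylinder $\{r=\rho_i/2\}$. This is possible because $p\ge2$. The resulting curve has length at most $5\rho_i$. Since $B(\gamma_z(t_i),10\rho_i)\subset\Omega$, its distance from $\partial\Omega_0$ is at least $\rho_i/2$. Together these curves join $z$ to $z_0$, and the length between $z$ and $z_i$ is at most $50J\rho_i$.
\end{proof}

\subsection{Euclidean quasiregular maps}

We call a nonconstant quasiregular map $K$-quasiregular \emph{from $g_1$ to $g_2$} if $H\le K$ almost everywhere, the singular values of the differential being computed in the metrics $g_1$ and $g_2$. If both metrics are Euclidean, we say that it has \emph{Euclidean distortion} at most $K$. The maps of the introduction are $K$-quasiregular from $g$ to $g$.

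We use the following standard facts, see \cite{Ri,He}. Nonconstant quasiregular maps are open and discrete. Bounded families with bounded distortion are normal, and their limits are quasiregular or constant. Quasiconformal maps of a ball $2B$ into $\R^n$ are quasisymmetric on $B$, quantitatively. A nonconstant limit of $(1+o(1))$-quasiregular maps is $1$-quasiregular; to see this, freeze the metrics and use the semicontinuity of the outer dilatation. A $1$-quasiregular homeomorphism between smooth Riemannian metrics is a smooth conformal map \cite{Fe}. For $n\ge3$ we also need three results of \cite{MRV}:
\begin{itemize}
\item[(Q1)] A map whose Euclidean distortion is close enough to $1$ is a local homeomorphism.
\item[(Q2)] If the branch set of a nonconstant quasiregular map is nonempty, its image has positive $(n-2)$-dimensional Hausdorff measure.
\item[(Q3)] A local homeomorphism $B\to\R^n$ with Euclidean distortion at most $K$ is injective on $cB$, where $c=c(n,K)>0$.
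\end{itemize}
Put $\|v\|_U=\sup_U|v|+\|Dv\|_{L^s(U)}$. The next statement is Reshetnyak's theorem \cite[Chapter 4, Theorem 4.1]{Re}, see also \cite[Theorem 1.3]{Zh}.

\begin{theorem}\label{resh}
Let $n\ge3$ and let $U$ be a normalized $J$-John domain. If $F:U\to\R^n$ has Euclidean distortion at most $1+\kappa$, with $\kappa\le\kappa_0(n,s,J)$, then there is a M\"obius map $M$ with $\|M^{-1}\circ F-\id\|_U\le C(n,s,J)\,\kappa$.
\end{theorem}

We apply it to other John domains by scaling. The following variant is proved in the appendix.

\begin{lemma}\label{korn}
In Theorem \ref{resh}, after decreasing $\kappa_0$, one can choose $M$ so that $\|M^{-1}\circ F-\id\|_U\le C\|\log H(DF)\|_{L^s(U)}$.
\end{lemma}

\begin{lemma}\label{mobius}
Let $R\ge1$ and let $T$ be a M\"obius map. Suppose that for every $z\in B(0,1)$ there is $z'$ with $|z'-z|\le\eta$ and $|Tz'-z|\le\eta$. If $\eta\le\eta_0(n,R)$, then $\|T-\id\|_{C^2(B(0,R))}\le C(n,R)\,\eta$.
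\end{lemma}

\begin{proof}
The M\"obius group acts freely and properly on the $(n+2)$-tuples of points which do not lie on a sphere or hyperplane. Hence the pairs $(\mathbf z,T\mathbf z)$ of such tuples form a closed submanifold, on which $T$ is a smooth function of the pair. This function equals the identity on the diagonal. Apply this near one fixed tuple in $B(0,1)$.
\end{proof}

Balls $B_0,\dots,B_k$ with radii $\rho_i$ form an \emph{$L$-chain}, $L\ge2$, if $B_{i-1}\cap B_i$ contains a ball of radius $\max(\rho_{i-1},\rho_i)/L$ and $\rho_i+\dots+\rho_k\le L\rho_i$ for all $i$. In this case
\begin{equation}\label{chaingeom}
LB_k\subset3L^2B_i,\qquad \rho_k\le L(1-1/L)^{k-i}\rho_i .
\end{equation}
For example, let $\gamma$ be a $1$-Lipschitz curve, $0<\lambda\le1$ and $t_i=t_0(1-\lambda/4)^i$. Then the balls $B(\gamma(t_i),\lambda t_i)$ form a $4/\lambda$-chain. The next lemma is the chain argument of \cite{Re,Zh}, in the form which we need.

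\begin{lemma}\label{chain}
Let $B_0,\dots,B_k$ be an $L$-chain. Let $f_i:B_i\to\R^n$ satisfy $f_{i-1}=f_i$ on $B_{i-1}\cap B_i$. Let $M_i$ be M\"obius maps with $|M_i^{-1}\circ f_i-\id|\le\eta\rho_i$ on $B_i$, where $\eta\le\eta_0(n,L)$. Put $T_i=M_{i-1}^{-1}M_i$ and $S=M_0^{-1}M_k=T_1\cdots T_k$. Then, with $C=C(n,L)$,
\begin{equation}\label{Ti}
\rho_i^{-1}|T_i-\id|+|DT_i-I|+\rho_i|D^2T_i|\le C\eta\quad\text{on }4L^2B_i,
\end{equation}
and $T_{i+1}\cdots T_k(LB_k)\subset4L^2B_i$. Moreover, on $LB_k$,
\begin{equation}\label{S}
|S-\id|\le C\eta\rho_0,\qquad|DS|\ge(1-C\eta)^k,\qquad|D^2S|\le C\eta\rho_k^{-1}|DS| .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{mobius}, applied on a ball in $B_{i-1}\cap B_i$ with $z'=M_i^{-1}f_i(z)$, gives \eqref{Ti}. By downward induction on $i$, the map $T_{i+1}\cdots T_k$ moves the points of $LB_k$ by at most $C\eta(\rho_{i+1}+\dots+\rho_k)\le\rho_i$, and so maps them into $4L^2B_i$. This gives the inclusion and the first two bounds in \eqref{S}. Since norms of conformal matrices are multiplicative, the chain rule gives
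\[
\frac{|D^2S|}{|DS|}\le C\eta\sum_{i=1}^k\rho_i^{-1}(1+C\eta)^{k-i}.
\]
By \eqref{chaingeom}, the right side is at most $C\eta/\rho_k$.
\end{proof}

\section{Proof of the stability theorem}\label{s:main}

Throughout this section $p\ge3$, so that $n\ge4$. We first study the Weyl tensor. Then we prove Theorem \ref{main} for large $\Lambda$, and finally we deduce the general case.

\subsection{The Weyl tensor and its linearization}

The metric $\bar g=r^{-2}g$ makes $\M\setminus Z$ the product of the hyperbolic space $\mathbb H^{q+1}$ and a $(p-1)$-sphere of radius $a$. The group $\G=\mathrm{Isom}(\mathbb H^{q+1})\times O(p)$ acts on it transitively by isometries. The ball model and stereographic projection give a local parametrization $\chi(\zeta)$, where $\zeta=(u,w)\in E_1\oplus E_2=\R^{q+1}\oplus\R^{p-1}$ and $\chi(0)=o$. In these coordinates
\[
\bar g=\frac{|du|^2}{(1-|u|^2/4)^2}+\frac{|dw|^2}{(1+a^{-2}|w|^2/4)^2}=I+h_2+O(|\zeta|^4),
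\]
with $h_2=\frac12|u|^2|du|^2-\frac12a^{-2}|w|^2|dw|^2$. The stabilizer of $o$ in $\G$ acts linearly, as $\K=O(E_1)\times O(E_2)$. We denote its Lie algebra by $\mathfrak k$. We regard metrics as matrix functions and put $\bar g_\rho(\zeta)=\bar g(\rho\zeta)$. On bounded sets,
\begin{equation}\label{expand}
\bar g_\rho=I+\rho^2h_2+O(\rho^4)
\end{equation}
together with all derivatives.

Let $W(\cdot)$ be the Weyl tensor of type $(1,3)$, which is conformally invariant. Its linearization $W'$ at the Euclidean metric is a homogeneous second order operator with constant coefficients. For a M\"obius map $M$ and a symmetric tensor $h$, put $M^\sharp h=|DM|^{-2}M^*h$. Differentiating the invariance of $W$ under diffeomorphisms and conformal changes, we obtain
\begin{equation}\label{gauge}
W'(Dv+Dv^T+\psi I)=0,\qquad W'(M^\sharp h)=M^*W'(h).
\end{equation}
The first identity holds for all distributions $v$ and $\psi$. The tensor $W_0=W'(h_2)$ is constant and equals the Weyl tensor of $\bar g$ at $0$.

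The two factors have curvatures $-1$ and $a^{-2}$. The formula for the Weyl tensor then shows that $W_0$, as a curvature operator, acts on $\bigwedge^2E_1$, $E_1\wedge E_2$ and $\bigwedge^2E_2$ as multiplication by
\begin{equation}\label{eigen}
c_0(p-1)(p-2),\qquad-c_0\,q(p-2),\qquad c_0\,q(q+1),
\end{equation}
respectively, where $c_0=(a^{-2}-1)/((n-1)(n-2))\ne0$. Compare \cite[Section 3]{Mo}. If $p=q+2$, we write $\iota(u,w)=(w,u)$.

\begin{lemma}\label{stab}
Let $M$ be a M\"obius map with $M(0)=0$ and $M^*W_0=W_0$ near $0$. Then either $M\in\K$, or $p=q+2$ and $M\in\K\iota$. Moreover, for $m\in\mathfrak m$ the Lie derivative $\mathcal L_mW_0$ is affine in $\zeta$, and
\begin{equation}\label{linstab}
\dist(m,\mathfrak k)\le C\big(|m(0)|+|\mathcal L_mW_0|\big),
\end{equation}
for any fixed norms on these finite dimensional spaces.
\end{lemma}

\begin{proof}
Since $|M^*W_0|=|DM|^2|W_0|$, we have $|DM|=1$, so $M\in O(n)$. By the signs in \eqref{eigen}, $M$ preserves $\bigwedge^2E_1\oplus\bigwedge^2E_2$. A decomposable element of this space lies in one of the two summands. Hence $M$ preserves $E_1\cup E_2$, which is the invariant cone of \cite{Mo}, and the first claim follows. The tensor $\mathcal L_mW_0$ is linear in $Dm$, hence affine in $\zeta$. By the first claim, applied to flows, the linear map $m\mapsto(m(0),\mathcal L_mW_0)$ has kernel $\mathfrak k$. This gives \eqref{linstab}.
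\end{proof}

The next lemma shows that $\iota$ can be corrected to a map which is conformal up to order four, and that the error of order four is detected by $W'$.

\begin{lemma}\label{swap}
Let $p=q+2$ and $c_1=(1+a^{-2})/4$. Put
\[
\Theta(u,w)=\iota\big(u+c_1|w|^2u,\;w-c_1|u|^2w\big),\qquad\omega=1+2c_1(|w|^2-|u|^2).
\]
Then near $0$ the metric $g^\flat=\omega^{-1}\Theta^*\bar g$ is $\K$-invariant and
\[
g^\flat=\bar g+h_4+O(|\zeta|^6),
\]
where $h_4$ is a homogeneous polynomial of degree four with $W'(h_4)\ne0$.
\end{lemma}

\begin{proof}
Invariance holds because $\Theta$ normalizes $\K$ and $\omega$ is invariant. We have $\iota^*h_2-h_2=2c_1(|w|^2|dw|^2-|u|^2|du|^2)$. The cubic terms of $\Theta$ contribute $2c_1(|w|^2|du|^2-|u|^2|dw|^2)$ to the quadratic part of $\Theta^*\bar g$. The sum of these two tensors is $(\omega-1)I$. Since $g^\flat$ and $\bar g$ are even in $\zeta$, the expansion follows.

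By homogeneity, the Weyl tensor of $\bar g$ has constant norm $|W_0|$. Therefore $|W(g^\flat)|_{g^\flat}=\omega|W_0|$. If $W'(h_4)=0$, then $W(g^\flat)=W(\bar g)+O(|\zeta|^3)$. This forces $\omega=1+O(|\zeta|^3)$, which is false.
\end{proof}

\begin{lemma}\label{weak}
Let $B$ be a fixed ball, let $g_1,g_2$ be smooth metrics on $2B$, and let $\id+v:B\to2B$ be $(1+\e)$-quasiregular from $g_1$ to $g_2$. Assume that
\[
\|g_i-I\|_{C^1}\le\kappa,\qquad\e+\|g_2-g_1\|_{C^0}+\|v\|_B\le\tau,
\]
with $\kappa$ and $\tau$ small. Then $W'(g_2-g_1)=O(\e+\kappa\tau+\tau^2)$ when tested against any fixed smooth tensor with compact support in $B$.
\end{lemma}

\begin{proof}
Let $P=(\id+v)^*g_2$ and $\psi=\frac1n\mathrm{tr}_{g_1}P$. In $L^1(B)$ we have
\[
P=g_2+Dv+Dv^T+O(\kappa\tau+\tau^2),
\]
and hence $\psi-1=O(\tau)$. The distortion bound gives $|P-\psi g_1|\le C\e\psi$ almost everywhere. Therefore, again in $L^1(B)$,
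\[
g_2-g_1=(\psi-1)I-Dv-Dv^T+O(\e+\kappa\tau+\tau^2).
\]
Now apply \eqref{gauge}.
\end{proof}

\subsection{Domains far from the singular set}

\begin{proposition}\label{local}
There are $\rho_0,\e_0,C>0$, depending only on $p,q,\alpha,J,s$, with the following property. Let $U$ be a normalized $J$-John domain, $0<\rho\le\rho_0$ and $\e\le\e_0\rho^\nu$. Let $f:U\to\M$ be $(1+\e)$-quasiregular from $\bar g_\rho$ to $g$. Then for some $\varphi\in\G$ the map $F=\rho^{-1}\chi^{-1}\circ\varphi^{-1}\circ f$ is defined on $U$ and
\[
\|F-\id\|_U\le C\e\rho^{-2}.
\]
\end{proposition}

\begin{proof}
Consider a sequence of data $(U,\rho,\e,f)$ with $\rho\to0$ and $\e\rho^{-\nu}\to0$. It suffices to prove the conclusion along a subsequence, with a constant independent of the index. We omit the index and pass to subsequences without comment. The proof has four steps.

\medskip\noindent\emph{Step 1. The image of a central ball is small and far from $Z$.}
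Near a point whose image is not in $Z$, both metrics are nearly constant. After linear changes of variables, (Q1) shows that $f$ is a local homeomorphism there. So the image of the branch set lies in $Z$, which has dimension $q\le n-3$. By (Q2), the branch set is empty. By \eqref{g} and (Q3), there is a fixed ball $B=B(0,\lambda)$ such that $8B\subset U$ and $f$ is injective on $8B$. Thus the maps $f$ are uniformly quasisymmetric on $4B$.

We claim that $\sigma=\diam f(4B)/r(f(0))$, which a priori may be infinite, tends to $0$. Otherwise, composing with dilations and with translations in $y$, we may assume that $\diam f(4B)=1$ and that $f(0)$ is bounded. The maps then converge on $4B$ to an embedding which is $1$-quasiregular from the Euclidean metric to $g$. It is a smooth conformal map outside the preimage of $Z$. This is impossible, because $W(g)$ vanishes nowhere.

Composing with a similarity in $\G$, we assume from now on that $f(0)=o$.

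\medskip\noindent\emph{Step 2. On $B$, the maps $F=\rho^{-1}\chi^{-1}\circ f$ converge to a map $A$ in $\K$ or $\K\iota$.}
The maps $G=\sigma^{-1}\chi^{-1}\circ f$ fix $0$ and converge uniformly on $4B$ to an embedding. They are $(1+\e)$-quasiregular from $\bar g_\rho$ to $\bar g_\sigma$. So their Euclidean distortion is $1+O(\tau)$, where $\tau=\rho^2+\sigma^2$. By Theorem \ref{resh}, $G=M\circ(\id+v)$ with $\|v\|_{4B}=O(\tau)$. The maps $M$ therefore converge to a M\"obius map $M_\infty$, which fixes $0$ and has no pole in $4B$.

Apply Lemma \ref{weak} with $g_1=\bar g_\rho$ and $g_2=M^\sharp\bar g_\sigma$. By \eqref{expand} and \eqref{gauge},
\[
\sigma^2M^*W_0-\rho^2W_0=o(\rho^2+\sigma^2)
\]
in the sense of distributions on $B$. Since $W_0\ne0$, we may assume that $\sigma/\rho$ tends to a limit $t\in(0,\infty)$. Then $F\to A=tM_\infty$ on $B$, and $A^*W_0=t^2M_\infty^*W_0=W_0$. Lemma \ref{stab} applies.

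\medskip\noindent\emph{Step 3. $F$ is defined on all of $U$, and $\|F-A\|_U\to0$.}
For $z\in U$ and $0<t\le1$ put
\[
V_t=\bigcup_{t\le t'\le1}B(\gamma_z(t'),\lambda t').
\]
These domains are relatively compact in $U$ and vary continuously with $t$, and $V_1=B$. They are $\lambda^{-1}$-John with center $0$: from a point of one of the balls, go to its center and then follow $\gamma_z$.

Suppose that $F$ is defined on $V_t$ and that $|F|<3$ there. Then its Euclidean distortion on $V_t$ is $1+o(1)$. Theorem \ref{resh}, Lemma \ref{mobius} and Step 2 give $\|F-A\|_{V_t}=o(1)$, uniformly in $z$ and $t$. In particular $|F|\le2$ on $V_t$. By continuity this bound propagates from $t=1$ to all $t>0$. Hence $F$ is defined on $U$ and $|F|\le2$. The same argument, applied to $U$, completes the step.

\medskip\noindent\emph{Step 4. The linear estimate.}
Composing with an element of $\K$, we may assume that $A=\id$ or $A=\iota$. In the first case put $e=0$ and $g'=\bar g_\rho$. In the second case put $e=\rho^4$ and $g'(\zeta)=g^\flat(\rho\zeta)$, and replace $F$ by $\rho^{-1}\Theta^{-1}(\rho F)$. In both cases $F(0)=0$, the quantity $\eta=\|F-\id\|_U$ tends to $0$, and $F$ is $(1+\e)$-quasiregular from $\bar g_\rho$ to the $\K$-invariant metric
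\[
g'=\bar g_\rho+e\,h_4+O(e\rho^2).
\]
Composing once more with an element of $\K$, we arrange that
\begin{equation}\label{minimal}
\eta\le\|R\circ F-\id\|_U\qquad\text{for all }R\in\K .
\end{equation}
Now put
\[
\tau=\e+e+\rho^2\eta .
\]
We shall prove that $\tau\le C\e$.

Let $P=\bar g_\rho^{1/2}=I+O(\rho^2)$. Since $|g'\circ F-\bar g_\rho|\le C(e+\rho^2\eta)$, we have $\log H(P\,DF\,P^{-1})\le C\tau$ almost everywhere. Conjugation by $P$ changes $\log H(DF)$ by at most $C\rho^2|DF-I|$. Indeed, where $|DF-I|\le1/2$, it changes $DF$ by at most this amount, and $\log H$ is locally Lipschitz. Elsewhere it changes $\log H(DF)$ by at most $2\log H(P)\le C\rho^2$. Hence $\|\log H(DF)\|_{L^s(U)}\le C\tau$, and Lemma \ref{korn} gives
\[
F=M\circ(\id+v),\qquad\|v\|_U\le C\tau .
\]
By Lemma \ref{mobius}, $M=\exp m$ with $m\in\mathfrak m$ and $|m|\le C(\eta+\tau)$. In particular $|m|\to0$ and $\rho^2|m|\le C\tau$. Since $F(0)=0$, we also have $|m(0)|\le C(\tau+|m|^2)$.

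On $2B$ we have, uniformly,
\[
M^\sharp g'-\bar g_\rho=\rho^2(M^\sharp h_2-h_2)+e\,h_4+O(\rho^4|m|+e|m|+e\rho^2).
\]
The right side is $O(\tau)$ and its last term is $o(\tau)$. Apply Lemma \ref{weak} with $g_1=\bar g_\rho$, $g_2=M^\sharp g'$ and $\kappa=C\rho^2$. Since $M^*W_0-W_0=\mathcal L_mW_0+O(|m|^2)$, we obtain
\[
\rho^2\mathcal L_mW_0+e\,W'(h_4)=O(\e)+o(\tau)
\]
in the sense of distributions on $B$. The left side is a polynomial of degree at most two, so the same bound holds for its coefficients. Its first term is affine, while $W'(h_4)$ is a nonzero homogeneous quadratic polynomial. Therefore
\begin{equation}\label{key}
\rho^2|\mathcal L_mW_0|+e\le C\e+o(\tau).
\end{equation}
On the other hand, \eqref{minimal} and \eqref{linstab} give
\[
\eta\le C\big(\dist(m,\mathfrak k)+\tau\big)\le C\big(|\mathcal L_mW_0|+\tau+|m|^2\big).
\]
Multiplying by $\rho^2$ and using \eqref{key}, we find $\tau\le C\e+o(\tau)$. Hence $\tau\le C\e$.

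If $A=\iota$, this gives $\rho^4\le C\e$. But then $\nu=4$, and this contradicts $\e\rho^{-\nu}\to0$. So $A=\id$, and $\eta\le C\e\rho^{-2}$ is the required estimate.
\end{proof}

\begin{corollary}\label{far}
There is $\Lambda_0=\Lambda_0(p,q,\alpha,J,s)$ such that Theorem \ref{main} holds when $\Lambda\ge\Lambda_0$.
\end{corollary}

\begin{proof}
The statement is invariant under conjugation by similarities in $\G$, so we may assume that the center of $\Omega$ is $o$. Then $\diam\Omega\simeq1/\Lambda$. If $\Lambda$ is large, $\Omega=\chi(\rho U)$, where $\rho\simeq1/\Lambda$ and $U$ is a normalized $CJ$-John domain. Apply Proposition \ref{local} to $f(\chi(\rho\,\cdot))$. Near $o$, the chart $\chi^{-1}$, the matrix $Q$ and the density of $dx\,dy$ are smooth and nondegenerate. So \eqref{unif} and \eqref{sob} follow.
\end{proof}

\subsection{Conclusion of the argument}

It remains to consider $\Lambda\le\Lambda_0$. We use the curves $\gamma_z$ of the $J_1$-John domain $\Omega_0=\Omega\setminus Z$, given by Lemma \ref{remove}. After a dilation, they are defined on $[0,1]$. Then $\diam\Omega\simeq1$, $r\le C$ on $\Omega$, and $\Omega$ has $dx\,dy$-measure comparable to $1$. Let $\lambda>0$ be a small constant, to be fixed below.

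We first cover $\Omega_0$ by John domains to which Corollary \ref{far} applies. To $z\in\Omega_0$ we attach the integer $j\ge1$ with $2^{-j}\le\lambda r(z)<2^{1-j}$. We also attach a point $b$ of the cubic lattice of mesh $2^{-j}/(2J_1\sqrt n)$ such that $|b-\gamma_z(2^{-j})|\le2^{-j}/(4J_1)$. For each label $(j,b)$ which occurs, let $U_{j,b}$ be the union of the balls
\[
B\big(\gamma_z(t),\ \min\{2^{-j},\dist(\gamma_z(t),\partial\Omega_0)\}\big),\qquad0\le t\le2^{-j},
\]
over all $z$ with this label. These sets cover $\Omega_0$, and
\[
B(b,2^{-j}/(2J_1))\subset U_{j,b}\subset\Omega_0\cap B(b,3\cdot2^{-j}),\qquad r\simeq2^{-j}/\lambda\quad\text{on }U_{j,b}.
\]
For fixed $j$ they have bounded overlap. From a point of one of the balls, go straight to its center, follow $\gamma_z$ up to time $2^{-j}$, and go straight to $b$. The radii of the balls are $1$-Lipschitz in $t$ and at least $t/J_1$. Hence these paths show that $U_{j,b}$ is $J_2$-John with center $b$, where $J_2$ depends only on $J_1$.

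Fix $U=U_{j,b}$ and a point $z$ with this label. Put $t_i=(1-\lambda/4)^i$, and let $k$ be the first index with $t_k\le2^{-j}$. The balls $B_i=B(\gamma_z(t_i),\lambda t_i)$, $0\le i\le k$, form a chain in $\Omega_0$. The ball $B_0$ does not depend on $U$, and $B_k\subset U$. Moreover,
\begin{equation}\label{good}
t_i/J_1\le r(\gamma_z(t_i))\le r(z)+t_i\le5t_i/\lambda .
\end{equation}
So $\Lambda(U)$ and all the numbers $\Lambda(B_i)$ lie between $c/\lambda$ and $C/\lambda^2$, with $c,C$ independent of $\lambda$. We fix $\lambda$ so small that Corollary \ref{far} applies to all these domains once $\e_0$ is small. Note that $1\le k\le Cj$.

For $i<k$, let $\varphi_i\in\G$ be given by Corollary \ref{far} on $B_i$, with the same $\varphi_0$ for all $U$. Let $\varphi_k$ be given by Corollary \ref{far} on $U$, and put $F_U=\varphi_k^{-1}\circ f$. We apply Lemma \ref{chain} with $M_i=\varphi_i$ and $\eta=C\e$, choosing the constant $L$ so large that $F_U(U)\subset LB_k$. On $U$ we have
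\[
F:=\varphi_0^{-1}\circ f=S\circ F_U .
\]
By \eqref{S}, $|F-\id|\le C\e$ on $U$. This holds on all of $\Omega_0$, and by continuity on $\Omega$. Thus \eqref{unif} and \eqref{control} are proved.

The maps $T_i$ belong to $\G$. By \eqref{Ti}, \eqref{good} and Lemma \ref{horizontal}, $|D_hT_i-I|\le C\e$ on $4L^2B_i\setminus Z$. Hence $|D_hS-I|\le\exp(Cj\e)-1$ on $F_U(U)$. Together with \eqref{sob} for $F_U$, this gives
\[
\int_U|D_hF-I|^s\,dx\,dy\le(Cj\e)^s\exp(Csj\e)\int_Udx\,dy .
\]
The sets $U_{j,b}$ with a given $j$ lie in $\Omega\cap\{|x|^a\le C2^{-j}\}$, which has measure at most $C2^{-jp/a}$. If $\e_0$ is small, we conclude that
\[
\int_\Omega|D_hF-I|^s\,dx\,dy\le C\e^s\sum_{j\ge1}j^s\exp(Csj\e)\,2^{-jp/a}\le C\e^s .
\]
This proves \eqref{sob} and completes the proof of Theorem \ref{main}.\qed

\section{The cases $p=1$ and $p=2$}\label{s:low}

In this section $p\le2$ and $n\ge3$. If $p=1$, the metric $g$ is Euclidean, and we put $\dev=\id$. If $p=2$, we write $\xi=re^{i\vartheta}$ and use the developing map
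\[
\dev(re^{i\vartheta},y)=(re^{ia\vartheta},y).
\]
It is multivalued unless $\alpha\in\N$. Outside $Z$, its branches are local isometries from $g$ to the Euclidean metric. They preserve $r$ and $y$. On a ball disjoint from $Z$, each branch of $\dev^{-1}$ is well defined and $1$-Lipschitz.

We first show that the singular set is preserved.

\begin{lemma}\label{gap}
Let $f$ be a map as in Theorem \ref{low}, defined on an arbitrary domain $\Omega$. If $\e\le\e_0(p,q,\alpha)$, then $f^{-1}(Z)=\Omega\cap Z$.
\end{lemma}

\begin{proof}
\emph{Step 1. The case $p=1$.}
We use the shape of control balls, as is done in \cite{GJR} for the plane. Balls centered on $Z$ are homothetic to $\mathcal B=\{d(0,\cdot)<1\}$, while small balls centered elsewhere are asymptotically round. Suppose that the claim fails along a sequence $\e\to0$. Translating and rescaling $f$ or $f^{-1}$, we obtain from \eqref{qc} embeddings $f_j$ with Euclidean distortion $1+o(1)$, whose domains exhaust $\R^n$, such that
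\[
f_j(0)=0,\qquad f_j(\mathcal B)\subset B(0,1+o(1)),\qquad B(0,1)\subset f_j\big((1+o(1))\mathcal B\big).
\]
A subsequence converges to a conformal map of $\R^n$ which fixes $0$, that is, to a linear similarity. So $\mathcal B$ is a round ball centered at $0$, and by homogeneity $d(0,\cdot)=c\|\cdot\|$. But the gradient of $\|\cdot\|$ in the frame \eqref{fields} has the nonconstant length $(|x|/\|\cdot\|)^\alpha$, whereas the gradient of a distance function has length one. This is a contradiction.

\medskip\noindent\emph{Step 2. If $p=2$, then $f(\Omega\setminus Z)\cap Z=\emptyset$.}
Composing with a branch of $\dev^{-1}$, we may assume that $f$ is defined on a ball and is $(1+\e)$-quasiregular from the Euclidean metric to $g$. Suppose that the closed nowhere dense set $\Sigma=f^{-1}(Z)$ is not empty. Then there is a ball $B_0$, relatively compact in the domain and disjoint from $\Sigma$, whose boundary meets $\Sigma$. After translations, $0\in\partial B_0$ and $f(0)=0$.

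A branch $\tilde f$ of $\dev\circ f$ on $B_0$ has Euclidean distortion at most $1+\e$. The balls $B_i=\{2^{-i}z:z\in B_0\}$ are nested and form a $2$-chain. Recall that M\"obius maps satisfy $|Sz-Sz'|^2=|DS(z)||DS(z')||z-z'|^2$. So, for small $\e$, Theorem \ref{resh} and the second bound in \eqref{S} give $\diam\tilde f(B_k)\ge c_f4^{-k}$. Here $c_f>0$ may depend on $f$. Since $|\tilde f|=|f|$, the function $\mu(t)=\max_{|z|\le t}|f(z)|$ is bounded below by a positive multiple of $t^2$. Hence $\mu(2t)\le8\mu(t)$ for some arbitrarily small $t$. After rescaling, $f$ is defined on $B=B(0,2)$, with $\mu(1)=1$ and $|f|\le8$.

If this happens along a sequence $\e\to0$, we obtain in the limit a nonconstant map $f_\infty$ on $B$, with $f_\infty(0)=0$, which is $1$-quasiregular from the Euclidean metric to $g$. Let $V$ be a component of $B\setminus f_\infty^{-1}(Z)$. By the Euclidean Liouville theorem, a local branch of $\dev\circ f_\infty$ in $V$ is a M\"obius map $M$, and its continuation along any path in $V$ is the same map $M$. In particular $r\circ M=r\circ f_\infty$ and $|M|=|f_\infty|$ on $V$. It follows that $V$ is open and closed in $B\setminus M^{-1}(\wh Z)$. This set is connected and dense in $B$, so it equals $V$, and $M(0)\in Z$.

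Thus $V$ contains a loop which $M$ maps onto a circle winding once around $Z$. Along this loop, $a\,\vartheta\circ f_\infty$ increases by $2\pi$. But $\vartheta\circ f_\infty$ must increase by a multiple of $2\pi$. This is impossible, since $a>1$.

\medskip\noindent\emph{Step 3. If $p=2$, then $f(\Omega\cap Z)\subset Z$.}
If $f$ is injective, apply Step 2 to $f^{-1}$. Otherwise $\alpha\notin\N$. Suppose that $0\in\Omega$ and $f(0)\notin Z$. After a dilation, $\dev\circ f$ has a single valued branch $\tilde f$ on $B(0,2)$. Take a fixed chain of balls of radius $1/2$, with centers running along the curve $(e^{it},0)$ from $t=0$ to $t=2\pi a$. Continue $\tilde f\circ\dev^{-1}$ along this chain, starting from the branch of $\dev^{-1}$ which fixes $o$. Its value at both the first and the last center is $\tilde f(o)$. By Theorem \ref{resh} and Lemma \ref{chain}, the point $M_0^{-1}\tilde f(o)$ is within $C\e$ of both centers. So $|e^{2\pi ia}-1|\le C\e$, which is false for small $\e$.
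\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
We may assume that the center of $\Omega$ is $0$ and that $\diam\Omega\simeq1$. We first find a M\"obius map $M$ such that
\begin{equation}\label{devest}
|M^{-1}\circ\dev\circ f-\dev|\le C\e .
\end{equation}
For $p=1$ this holds on $\Omega$, by Theorem \ref{resh}.

For $p=2$, let $\gamma_z:[0,1]\to\Omega$, $z\in\Omega$, be the curves of Lemma \ref{remove}, ending at the center $z_*$ of $\Omega_0$. By Lemma \ref{gap}, $f(\Omega_0)$ does not meet $Z$. Fix values of $\vartheta$ and $\vartheta\circ f$ at $z_*$, and continue them along each curve. Since $\dev\circ\gamma_z$ is $a$-Lipschitz, the balls
\[
B_i=B(\dev\gamma_z(t_i),t_i/J_1),\qquad t_i=\Big(1-\frac1{4aJ_1}\Big)^i,
\]
form chains with a fixed constant. They cover the developed curve for $t>0$, they do not meet $Z$, and the corresponding branches of $\dev^{-1}$ map them into $\Omega_0$. The maps $f_i=\dev\circ f\circ\dev^{-1}$ on $B_i$ have Euclidean distortion at most $1+\e$, and $f_0$ does not depend on $z$. Theorem \ref{resh} and Lemma \ref{chain} now give \eqref{devest}, with $M=M_0$, along every curve $\gamma_z$.

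Next we modify $M$ so that it belongs to $\G$. By \eqref{devest}, Lemma \ref{gap} and continuity, the $q$-sphere $M^{-1}(\wh Z)$ passes within $C\e$ of every point of $\Omega\cap Z$. This set contains a $q$-dimensional ball of fixed radius about $0$. Fix $q+2$ points of this ball which do not lie on a $(q-1)$-sphere or $(q-1)$-plane. The $q$-sphere of $\R^n\cup\{\infty\}$ through $q+2$ nearby points depends smoothly on them, and the M\"obius group acts transitively on $q$-spheres. Hence $M^{-1}(\wh Z)=T(\wh Z)$ for a M\"obius map $T$ within $C\e$ of the identity. Replacing $M$ by $MT$, we keep \eqref{devest} and obtain $M\in\G$. For $p=1$ this proves \eqref{unif}, with $\varphi=M$.

For $p=2$, the map $M$ acts by a hyperbolic isometry on $(r,y)$, and by $\vartheta\mapsto\pm\vartheta+\vartheta_0$ on the angle. Let $\varphi\in\G$ act by the same isometry and by $\vartheta\mapsto\pm\vartheta+\vartheta_0/a$. Denote the components of $F=\varphi^{-1}\circ f$ by $r_F,\vartheta_F,y_F$. Along each curve, \eqref{devest} becomes
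\begin{equation}\label{angles}
|r_Fe^{ia\vartheta_F}-re^{ia\vartheta}|+|y_F-y|\le C_1\e .
\end{equation}
The angle $\vartheta_0$ is determined modulo $2\pi$. We choose it so that $a|\vartheta_F-\vartheta|\le\pi$ at $z_*$.

If $r(z)\le2(1+J_1)C_1\e$, then \eqref{angles} gives $r_F(z)\le C\e$, and hence $|F(z)-z|\le C\e$. Otherwise,
\[
r(\gamma_z(t))\ge\max\{r(z)-t,\ t/J_1\}\ge\frac{r(z)}{1+J_1}>2C_1\e\qquad\text{for all }t.
\]
By \eqref{angles} and continuity, $a|\vartheta_F-\vartheta|\le\arcsin(C_1\e/r)$ along the whole curve. Again $|F(z)-z|\le C\e$. This proves \eqref{unif}, and \eqref{control} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
Fix $z_*\in\Omega$. If $p\le2$, we can take $z_*\in Z$, by Lemma \ref{gap}. Every point of $\Omega$ lies in a smooth bounded subdomain containing $z_*$, and such a subdomain is John with center $z_*$. By Theorem \ref{main} or Theorem \ref{low} with $\e=0$, the map $f$ agrees on it with an element of $\G$. All these M\"obius maps agree near $z_*$, so they coincide.
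\end{proof}

\section{Sharpness of the results}\label{s:ex}

\noindent\textbf{1. The order $\Lambda^2\e$.}
Let $p\ge3$ and $\Omega=\chi(B(0,\rho))$, with $\rho$ small. These domains are uniformly John, with $\diam\Omega\simeq\rho$ and $\Lambda\simeq1/\rho$. Fix $\zeta_1\in E_2$ with $|\zeta_1|=\rho/2$. In the chart, let $f$ be the rotation by an angle $t\in(0,1]$ in the plane spanned by $\zeta_1$ and a vector of $E_1$. By \eqref{expand}, $f$ is $(1+\e)$-quasiconformal with $\e=Ct\rho^2$.

The points $0$ and $\zeta_1$ have the same projection to $\mathbb H^{q+1}$. The projections of their images are at distance at least $ct\rho$, and $\G$ preserves this distance. So, for every $\varphi\in\G$, the map $\varphi^{-1}\circ f$ moves one of the two points by at least $ct\rho\simeq\Lambda^2\e\diam\Omega$.

\medskip\noindent\textbf{2. The exponent $\nu=4$.}
Let $p=q+2$, and take $f=\Theta$ on the same domains. By Lemma \ref{swap}, $\e\le C\rho^4\simeq\Lambda^{-4}$. Since $\Theta(0)=0$ and $\Theta(\zeta_1)=\iota\zeta_1\in E_1$, the same argument gives $\sup_\Omega|\varphi^{-1}\circ f-\id|\ge c\diam\Omega$ for every $\varphi\in\G$. On the other hand, $\Lambda^2\e\to0$ as $\rho\to0$. Hence Theorem \ref{main} fails for every $\nu<4$.

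\medskip\noindent\textbf{3. The exponent $1/(\alpha+1)$.}
Let $\Omega=B(0,1)$ and $f(x,y)=(x,y+\e\psi(y))$, where $\psi\ne0$ is smooth and supported in $\{1/2<|y|<1\}$. This map is $(1+C\e)$-bi-Lipschitz for $d$. Let $\varphi\in\G$ and suppose that $\eta=\sup_{\Omega\cap Z}|\varphi^{-1}\circ f-\id|$ is small. Lemma \ref{mobius}, applied in $\R^q$ on $\{|y|<1/2\}$, gives $|\varphi^{-1}-\id|\le C\eta$ on $Z\cap B(0,2)$. Therefore $\eta\ge c\e$. By \eqref{ballbox}, $d(\varphi^{-1}f(z),z)\ge c\e^{1/(\alpha+1)}$ for some $z\in\Omega\cap Z$.

\medskip\noindent\textbf{4. The hypotheses of Theorem \ref{low}.}
For $p\le2$ consider
\[
f(z)=\dev^{-1}\big(o+\tfrac12\dev z\big),\qquad|z|<1,
\]
which does not agree with an element of $\G$ on any open set. On small balls disjoint from $Z$ it is a conformal homeomorphism. So the domain must meet $Z$. If $p=2$ and $\alpha\in\N$, it is single valued and $1$-quasiregular on $B(0,1)$. So injectivity is needed in this case. If $p=1$, it is injective and $1$-quasiregular on $B(0,1)$. So \eqref{qc} cannot be weakened to a condition almost everywhere. Finally, if $p=q=1$ and $w=y+i\xi$, the map $w\mapsto w+w^2$ is $1$-quasiconformal near $0$ and is not in $\G$; compare \cite{Wa}.

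\medskip\noindent\textbf{5. The failure of \eqref{sob} for $p\le2$.}
Let $V=\{\xi>0\}$ if $p=1$, and $V=\{r>0,\ |\vartheta|<\pi/(2a)\}$ if $p=2$. Then $\dev$ maps $V$ onto a half-space. Put $\Omega=B(0,1)\cup(V\cap B(0,4))$. Take a smooth function $\psi\ge0$ with $\psi=0$ on $[0,2]$ and $\psi=1$ on $[3,\infty)$. Define $f=\id$ on $B(0,1)$, and
\[
f(z)=\dev^{-1}\big(\dev z+\e\psi(|z|)\,o\big)\qquad\text{on }\Omega\cap V.
\]
This map is $(1+C\e)$-quasiconformal. If $\varphi\in\G$ satisfies \eqref{unif}, then $|D_h\varphi^{-1}-I|\le C\e$ on $B(0,5)\setminus Z$, by Lemmas \ref{mobius} and \ref{horizontal}. On $V\cap\{r<\e,\ 3<|z|<4\}$ the map $f$ is an isometry of $g$ and $r\circ f\ge\sqrt2\,r$. So $|D_hf|\le2^{-\beta/2}$ on this set, whose $dx\,dy$-measure is comparable to $\e^{p/a}$. Since $p/a<2$, estimate \eqref{sob} fails for every $s\ge2$.

\section*{Appendix}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

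We prove Lemma \ref{korn} by a variant of Reshetnyak's absorption argument \cite{Re,Zh}. For related estimates under integral hypotheses, see \cite{KR,FZ}. We write $(\psi)_B$ for the mean of $\psi$ over $B$.

We use two inequalities on a normalized $J$-John domain $U$, with constants depending only on $n,s,J$. Let $\mathcal S(A)$ be the trace-free symmetric part of a matrix $A$. The conformal Korn inequality (\cite[Chapter 3]{Re}, see also \cite{DG}), combined with the Sobolev embedding for $s>n$, gives
\begin{equation}\label{Korn}
\inf_{m\in\mathfrak m}\|v-m\|_U\le C\|\mathcal S(Dv)\|_{L^s(U)}.
\end{equation}
The local Fefferman--Stein inequality of \cite{DRS} gives
\begin{equation}\label{FS}
\|\psi-(\psi)_U\|_{L^s(U)}\le C\|\psi^\#\|_{L^s(U)},\qquad\psi^\#(z)=\sup_{z\in B\subset U}\big(|\psi-(\psi)_B|\big)_B .
\end{equation}

\begin{proof}[Proof of Lemma \ref{korn}]
Composition with a M\"obius map does not change $H(DF)$. By Theorem \ref{resh}, we may assume that $v=F-\id$ satisfies $\|v\|_U\le C\kappa$. Let $B_*=B(0,1/J)$, and let $\Pi$ be the orthogonal projection of $L^2(B_*)$ onto $\mathfrak m$. Near $0\in\mathfrak m$, the map $m\mapsto\Pi(\exp m\circ F-\id)$ is $C\kappa$-close in $C^1$ to $m\mapsto\Pi(\exp m-\id)$, whose differential at $0$ is the identity. So it has a zero with $|m|\le C\kappa$, and we may assume in addition that $\Pi v=0$.

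Put $N(A)=\min(|A|,|A|^2)$. Expanding $(I+A)^T(I+A)$ for small $A$, we see that $|\mathcal S(A)|\le C\log H(I+A)+CN(A)$. For other $A$ this is trivial. Since $\Pi v=0$, \eqref{Korn} gives
\begin{equation}\label{absorb}
\|v\|_U\le C\|\log H(DF)\|_{L^s(U)}+C\|N(Dv)\|_{L^s(U)} .
\end{equation}
It remains to absorb the last term.

Let $B=B(z,\rho)\subset U$ be any ball. We have
\[
\dist(\gamma_z(t),\partial U)\ge\max\{\rho-t,\ t/J\}\ge\frac{t+\rho}{2J+1}.
\]
Take the balls with centers $\gamma_z(t)$ and radii $(t+\rho)/(2J+1)$, where $t+\rho$ decreases from $1+\rho$ to $\rho$ in a geometric progression of ratio close to $1$. Adding $B_*$ at the beginning and $B$ at the end, we get an $L$-chain in $U$, with $L=L(J)$. Apply Lemma \ref{chain}, with $M_0=\id$ and the other $M_i$ given by Theorem \ref{resh}. On $B$ we have $F=S\circ(M_k^{-1}\circ F)$. So Theorem \ref{resh} and the last bound in \eqref{S} give $(|DF-DS(z)|^2)_B^{1/2}\le C\kappa|DS(z)|$. With $P=(Dv)_B$, it follows that
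\[
(|Dv-P|^2)_B^{1/2}\le C\kappa(1+|P|).
\]
Now $|N(A)-N(P)|\le2|A-P|\min(1,|A|+|P|)$. We use the Cauchy--Schwarz inequality, bounding the minimum by $|A|+|P|$ if $|P|\le1$, and by $1$ if $|P|>1$. In both cases
\[
\big(|N(Dv)-N(P)|\big)_B\le C\kappa\,(|Dv|^2)_B^{1/2}.
\]
Since $s>2$, the maximal theorem gives $\|N(Dv)^\#\|_{L^s(U)}\le C\kappa\|v\|_U$. Moreover, $(N(Dv))_U\le(|Dv|^2)_U\le C\kappa\|v\|_U$. By \eqref{FS}, $\|N(Dv)\|_{L^s(U)}\le C\kappa\|v\|_U$. For small $\kappa$, this term is absorbed in \eqref{absorb}.
\end{proof}

\end{document}
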